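\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bb}{\mathbf b}
\newcommand{\br}{\mathbf r}
\newcommand{\tensor}{\otimes}

\begin{document}
\title[$3nj$-symbols in arbitrary rank]{$3nj$-symbols for quantized function algebras of arbitrary rank and $q$-Bessel functions}
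\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simply connected compact semisimple Lie group $K$ we compute the $6j$- and $3nj$-symbols for irreducible $*$-representations of the $q$-deformed algebra of polynomials on $K$. They are explicit, absolutely convergent sums of products of Jackson's third $q$-Bessel functions. The case $K=\mathrm{Sp}(2)$ gives a hexagon identity that links $q$-Bessel functions in two different bases. We also disprove the backcoupling and hexagon identities that have been stated for $K=\SU(2)$, and prove a Yang-Baxter equation that does hold there.
\end{abstract}

\maketitle

\section{Introduction}
The coefficients that relate two decompositions of a tensor product, the $6j$- and $3nj$-symbols, are a classical source of special functions and of identities between them. For the infinite dimensional representations of $\A_q(\SU(2))$, the $q$-deformed algebra of polynomials on $\SU(2)$, Groenevelt \cite{G14}, \cite{G} identified the $6j$-symbols with Jackson's third $q$-Bessel functions. In \cite{G} he also wrote two families of $3nj$-symbols as products of $q$-Bessel functions, and derived orthogonality relations and Biedenharn-Elliott identities for them.

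We extend these results from $\SU(2)$ to every simply connected compact semisimple group $K$, and to all tensor products of irreducible $*$-representations of $\A_q(K)$. In higher rank a product of two irreducible representations can have infinite multiplicities, so a binary tree no longer determines a basis. A basis is fixed by a sequence of braid moves and rank one Clebsch-Gordan maps, which we call a coupling. Our main result, Theorem \ref{thm:main}, says that any two couplings differ by an explicit finite product of $q$-Hankel transforms and relabelings. So every $3nj$-symbol is a sum of products of $q$-Bessel functions, and no other special function is needed in any Lie type. Theorem \ref{thm:grid} gives a closed formula for three-fold tensor products, and decides exactly when this recoupling is trivial. For the representation of $\A_q(\SU(n))$ attached to the longest Weyl group element, each term of the $6j$-symbol has $\binom{n+1}{3}$ $q$-Bessel factors.

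Comparing couplings gives summation formulas. From $\mathrm{Sp}(2)$ we obtain a hexagon identity in two bases, Theorem \ref{thm:hexagon}, whose simplest case is
\begin{equation}\label{eq:example}
\sum_{k\in\Z} q^{2k}J_0(q^{2k};q^2)^2\,J_0(q^{2k};q)=\sum_{k\in\Z} q^{k}J_0(q^{k};q)^2\,J_0(q^{2k};q^2).
\end{equation}
Our couplings never permute tensor factors, and there is a reason for this. The backcoupling and hexagon identities of \cite[Thm.~3.6(i),(iii)]{G}, which involve such permutations, turn out to be false. We give counterexamples, show that no braiding exists, and prove a Yang-Baxter equation with an integer spectral parameter in their place.

The irreducible representations of $\A_q(K)$ are due to Soibelman \cite{So}. We use his results and the rank one $6j$-symbol from \cite{G}. The combinatorial framework is also borrowed: our sequences of moves are the Demazure weaves of \cite{CGGS}, \cite{CGGLSS}, and the case distinction in Proposition \ref{prop:6j} is the one used there for double inductive weaves \cite[\S6.4]{CGGLSS}. Theorem \ref{thm:main} is a Hilbert space counterpart of their theorem that weaves are connected by equivalences and mutations. For split real quantum Borel algebras, with $|q|=1$, Ip \cite{Ip} decomposed tensor products by cluster mutations; see also \cite{DSSV}. The number $\binom{n+1}3$ is the number of mutations in the Fock-Goncharov flip \cite{FG06}, and Theorem \ref{thm:hexagon} has the shape of the type $B_2$ relation between mutations \cite{FG09}. These analogies are natural, since the $q$-Bessel function is the tetrahedral index of Dimofte, Gaiotto and Gukov, see \cite{Ce}. Our proofs do not use cluster algebras.

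In Section \ref{sec:algebra} we grade representations by the affine Weyl group and define couplings. Section \ref{sec:6j} contains the elementary $6j$-symbols and the results on permuting factors. In Section \ref{sec:3nj} we introduce multivariate $q$-Bessel functions for any root system, prove the main theorem, and apply it to $\SU(n)$ and $\mathrm{Sp}(2)$.\\

\textit{Notations.} Throughout $0<q<1$ and $0\in\N$. For $q$-series we follow \cite{GR}. The reverse of a word $\bi$ is $\hat\bi$. Numbered statements of \cite{G} refer to the arXiv version.

\section{The quantum algebra $\A_q(K)$}\label{sec:algebra}
Let $T\subset K$ be a maximal torus, $\al_i$ ($i\in I$) the simple roots, $Q\subset P$ the root and weight lattices, and $\rho$ the sum of the fundamental weights. Short roots have squared length $2$, and we put $q_\be=q^{(\be,\be)/2}$ and $q_i=q_{\al_i}$. The Weyl group $W$ has generators $s_i$, length function $\ell$ and longest element $w_0$. The Demazure product $*$ is the associative product on $W$ with $s_i*v=\max(v,s_iv)$ and $v*s_i=\max(v,vs_i)$ in the Bruhat order.

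The Hopf $*$-algebra $\A=\A_q(K)$ is spanned by the matrix coefficients of the finite dimensional admissible $U_q(\mathfrak g)$-modules, where $\mathfrak g$ is the complexified Lie algebra of $K$. Sorting them by left and right weight gives an algebra grading $\A=\bigoplus_{\mu,\nu\in P}\A_{\mu,\nu}$, with $\Delta(\A_{\mu,\nu})\subset\sum_\la\A_{\mu,\la}\tensor\A_{\la,\nu}$. The counit $\varepsilon$ vanishes on $\A_{\mu,\nu}$ for $\mu\ne\nu$. Each $z\in T$ defines a character $\chi_z$, equal to $z^\mu\varepsilon$ on $\A_{\mu,\nu}$.

The $*$-algebra $\A_q(\SU(2))$ is generated by the matrix coefficients $t_{++}$ and $t_{-+}$, called $\al$ and $\ga$ in \cite{G}. It acts on $\ell^2(\N)$ by
\[
t_{++}e_n=\sqrt{1-q^{2n}}\,e_{n-1},\qquad t_{-+}e_n=q^ne_n.
\]
Through the restriction map $\A\to\A_{q_i}(\SU(2))$ this gives a representation $H_i$ of $\A$. For a word $\bi=(i_1,\dots,i_N)$ we set $H_\bi=H_{i_1}\tensor\cdots\tensor H_{i_N}$ and $\Om=e_0\tensor\cdots\tensor e_0$. We need two results of Soibelman \cite{So}; see \cite[\S2 and Lemma 2.3(i)]{NT}. Let $\bi$ be a reduced word for $w$.
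\begin{enumerate}
\item[(S1)] $H_\bi$ is irreducible, and its equivalence class depends only on $w$. Up to equivalence, every irreducible $*$-representation is of the form $H_\bi\tensor\chi_z$ with $\bi$ reduced.
\item[(S2)] An element $c_w\in\A_{w\rho,\rho}$ acts on $H_\bi$ as a contraction with an orthonormal basis of eigenvectors, and the multiples of $\Om$ are its only eigenvectors with eigenvalue of modulus $1$.
\end{enumerate}
In \cite{NT} the generator $t_{-+}$ acts by $-q^n$. The two conventions differ by a Hopf $*$-automorphism of $\A$, namely conjugation by a $z\in T$ with $z^{\al_i}=-1$ for all $i$.

Let $\widetilde W=Q\rtimes W$, and write $\tau_\la$ for translation by $\la$. The affine reflections are $s_{\be,a}=\tau_{a\be}s_\be=s_{-\be,-a}$, for roots $\be$ and $a\in\Z$. They satisfy
\begin{equation}\label{eq:conj}
g\,s_{\be,a}\,g^{-1}=s_{w\be,\,a+\langle\la,w\be^\vee\rangle},\qquad g=\tau_\la w.
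\end{equation}
We call a $*$-representation $H$ \emph{graded} if it is an orthogonal sum $\bigoplus_{g\in\widetilde W}H^g$ with
\[
\A_{\mu,\nu}H^g\subset H^{\tau_{-\mu}g\tau_\nu}.
\]
A tensor product of graded representations is graded by the product of the degrees. The space $H_i$ is graded by $\deg e_n=s_{\al_i,n}$. Indeed, $\A_{\mu,\nu}$ acts by zero unless $\nu-\mu\in\Z\al_i$, and then it lowers $n$ by $\frac12\langle\mu+\nu,\al_i^\vee\rangle$. Hence in $H_\bi$
\begin{equation}\label{eq:degree}
\deg(e_{n_1}\tensor\cdots\tensor e_{n_N})=\tau_\la w,\qquad w=s_{i_1}\cdots s_{i_N},\quad \la=\sum_k n_k\,s_{i_1}\cdots s_{i_{k-1}}\al_{i_k}.
\end{equation}
For $z\in T$ let $D_z$ multiply this vector by $z^\la$. Conjugation by $D_z$ multiplies the action of $\A_{\mu,\nu}$ by $z^{w\nu-\mu}$.

\begin{remark}\label{rem:characters}
It follows that $D_z$ intertwines $\chi_z\tensor H_\bi$ with $H_\bi\tensor\chi_{w^{-1}z}$. So a diagonal unitary turns any tensor product of irreducible representations into some $H_\bi\tensor\chi_z$. The factor $\chi_z$ plays no part in recoupling, and it suffices to study $H_\bi$ for arbitrary words $\bi$.
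\end{remark}

\begin{lemma}\label{lem:canonical}
For reduced words $\bi,\bi'$ of the same element there is a unique unitary intertwiner $V\colon H_\bi\to H_{\bi'}$ with $V\Om=\Om$. It preserves degrees.
\end{lemma}
\begin{proof}
By (S1) a unitary intertwiner $V$ exists and is unique up to a scalar. Since $D_zVD_z^{-1}$ is another one, it equals $z^\kappa V$ for some $\kappa\in P$. Thus $V$ shifts $\la$ in \eqref{eq:degree} by $\kappa$. For a reduced word the roots in \eqref{eq:degree} are positive. Applying $V$ and $V^{-1}$ to $\Om$ shows that both $\kappa$ and $-\kappa$ are sums of positive roots, so $\kappa=0$. Only multiples of $\Om$ have $\la=0$, so $V$ can be normalized as stated.
\end{proof}

We use these maps to identify the spaces of all reduced words for $w$ with one space $H_w$. By uniqueness the identifications are compatible with concatenation, so $H_u\tensor H_v=H_{uv}$ whenever $\ell(uv)=\ell(u)+\ell(v)$.

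For a root $\be$ let $M_\be=M_{-\be}$ be the Hilbert space with orthonormal basis $f_r=f_{\be,a}$, indexed by the reflections $r=s_{\be,a}$. It is a graded representation with
\[
\deg f_r=r,\qquad c\,f_r=\varepsilon(c)f_{\tau_{-\mu}r\tau_\mu}=\varepsilon(c)f_{\be,\,a-\langle\mu,\be^\vee\rangle}\quad(c\in\A_{\mu,\nu}).
\]
By Fourier transformation it is a direct integral of characters. Let $H$ be graded, with all degrees in $Qw$. The \emph{crossing}
\[
H\tensor M_\be\to M_{w\be}\tensor H,\qquad \xi\tensor f_r\mapsto f_{grg^{-1}}\tensor\xi\quad(\xi\in H^g),
\]
is unitary and preserves degrees. It is an intertwiner: acting with $c\in\A_{\mu,\nu}$ before or after it gives $f_{\tau_{-\mu}grg^{-1}\tau_\mu}\tensor c\xi$. For two spaces of type $M$ we denote the crossing by $\si$. This is only a relabeling of the basis,
\begin{equation}\label{eq:sigma}
\si(f_r\tensor f_{r'})=f_{rr'r}\tensor f_r,\qquad
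\si(f_{\be,a}\tensor f_{\ga,b})=f_{s_\be\ga,\,b-\langle\be,\ga^\vee\rangle a}\tensor f_{\be,a}.
\end{equation}

By \cite[\S2]{G}, the representation $\ell^2(\N)^{\tensor2}$ of $\A_q(\SU(2))$ has an orthonormal basis $e_{x,p}=\sum_{n-m=p}C_{x,m,n}\,e_m\tensor e_n$, with $x\in\N$ and $p\in\Z$, such that
\[
t_{++}e_{x,p}=\sqrt{1-q^{2x}}\,e_{x-1,p},\qquad t_{-+}e_{x,p}=q^xe_{x,p-1}.
\]
The coefficients are normalized Wall polynomials, and $C_{0,0,0}=(q^2;q^2)_\infty^{1/2}\neq0$. In base $q_i$ this says that
\[
\phi_i\colon H_i\tensor H_i\to M_{\al_i}\tensor H_i,\qquad e_m\tensor e_n\mapsto\sum_{x\in\N}C_{x,m,n}\,f_{\al_i,m-n+x}\tensor e_x,
\]
is a unitary intertwiner. It preserves degrees.

We consider two kinds of \emph{moves} on words, each with a unitary intertwiner.
\begin{itemize}
\item A \emph{braid move} replaces a block $(i,j,i,\dots)$ by $(j,i,j,\dots)$. Both have length $m$, the order of $s_is_j$. It acts by the map of Lemma \ref{lem:canonical}.
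\item A \emph{contraction} replaces a block $(i,i)$ by $(i)$. It acts by $\phi_i$, after which the new factor $M$ is crossed over all factors $H$ on its left. It stays to the right of the factors $M$ produced earlier.
\end{itemize}
A \emph{coupling} of $\bi$ is a sequence of moves that ends in a reduced word. Moves preserve the Demazure product $w$ of the word, so a coupling gives a unitary intertwiner
\[
\Phi\colon H_\bi\to M_{\be_1}\tensor\cdots\tensor M_{\be_d}\tensor H_w,\qquad d=N-\ell(w).
\]
This decomposes $H_\bi$ into the irreducible representations $\chi_z\tensor H_w$. Any binary tree for $H_{w_1}\tensor\cdots\tensor H_{w_n}$, with any choice of a coupling at each node, gives a coupling of the whole product. Operators on the factors $M$ are tacitly extended by the identity. They commute with all later moves.

\begin{lemma}\label{lem:interchange}
Let $\phi$ and $\psi$ be moves on disjoint blocks, with $\phi$ on the left. If one of them is a braid move, they commute. If both are contractions, then $\phi\psi=\si\,\psi\phi$.
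\end{lemma}
\begin{proof}
Braid moves preserve degrees, so they commute with crossings. For contractions, follow homogeneous components. Let $\phi$ produce $f_r$, after crossing. It changes the degree of the part to the left of $\psi$ from $g$ to $rg$. Let $\psi$ produce $f_t$, before crossing. Doing $\phi$ first gives $f_r\tensor f_{rgtg^{-1}r}$, and doing $\psi$ first gives $f_{gtg^{-1}}\tensor f_r$.
\end{proof}

\section{$6j$-symbols and $q$-Bessel functions}\label{sec:6j}

\subsection{$q$-Bessel functions}
For $\nu\in\N$, Jackson's third $q$-Bessel functions of orders $\pm\nu$ are
\[
J_\nu(x;q)=x^{\nu/2}\sum_{n\ge0}\frac{(-1)^nq^{n(n+1)/2}x^n}{(q;q)_n(q;q)_{n+\nu}},\qquad J_{-\nu}(x;q)=(-1)^\nu q^{\nu/2}J_\nu(xq^\nu;q).
\]
We work with the normalization
\[
B_\nu(k)=B_\nu(k;q)=(-q)^kJ_\nu(q^{2k};q^2),\qquad \nu,k\in\Z,
\]
for which $B_{-\nu}(k)=B_\nu(k+\nu)$. From \cite{KS} we recall the symmetry $J_\nu(q^k;q)=J_k(q^\nu;q)$ and the generating function
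\begin{equation}\label{eq:gf}
\sum_{k\in\Z}B_\nu(k)\zeta^k=\frac{(-q^{\nu+1}/\zeta;q^2)_\infty}{(-q^{\nu+1}\zeta;q^2)_\infty},\qquad \nu\in\N,\ |\zeta|=1.
\end{equation}
Expanding both products and taking absolute values gives
\begin{equation}\label{eq:estimate}
\sum_{k\in\Z}\bigl|B_\nu(k)-\de_{k,\min(\nu,0)}\bigr|\le\frac{(-q^{|\nu|+1};q^2)_\infty}{(q^{|\nu|+1};q^2)_\infty}-1,\qquad\nu\in\Z.
\end{equation}
The right side is bounded in $\nu$, and tends to $0$ if $|\nu|\to\infty$ or $q\to0$.

Define the \emph{$q$-Hankel transform} $F_\be$ on $M_\be\tensor M_\be$ by
\begin{equation}\label{eq:F}
F_\be(f_{\be,a}\tensor f_{\be,b})=\sum_{k\in\Z}B_{b-a}(k;q_\be)\,f_{\be,a-k}\tensor f_{\be,b-k}.
\end{equation}
It depends on the sign of $\be$. It is unitary, because \eqref{eq:gf} has modulus $1$. We will use three further properties.
\begin{enumerate}
\item[(F1)] By \eqref{eq:estimate} the rows and columns of $F_\be$ are bounded in $\ell^1$. So the sums for the matrix elements of a finite product of operators $F_\be^{\pm1}$ and $\si^{\pm1}$ converge absolutely.
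\item[(F2)] By \eqref{eq:estimate} and \eqref{eq:sigma}, $(F_\be-\si)(f_{\be,a}\tensor f_{\be,b})\to0$ as $b-a\to-\infty$.
\item[(F3)] By \eqref{eq:conj}, conjugating all labels by $\tau_\la w$ commutes with $\si$ and turns $F_\be$ into $F_{w\be}$, whatever $\la$ is. So a relation between sequences of moves, written with $\si$ and $F_\be$, remains valid inside a longer word. One only replaces $\be$ by $w\be$, where $w$ is the product of the letters added on the left.
\end{enumerate}

\subsection{$6j$-symbols}
The word $(i,i,i)$ has two couplings, $\Phi^{(12)3}$ and $\Phi^{1(23)}$. The preimages of $f_{\al_i,x-p-r}\tensor f_{\al_i,x-p}\tensor e_x$ under them are the vectors $e^{(12)3}_{x,p,r}$ and $e^{1(23)}_{x,p,r}$ of \cite[\S3.1]{G}. By \cite[Prop.~3.4]{G},
\[
\langle e^{1(23)}_{x,p_1,r_1},e^{(12)3}_{x,p_2,r_2}\rangle=\de_{r_1,r_2}B_{r_1}(p_1-p_2;q_i),
\]
and vectors with different $x$ are orthogonal. In our notation,
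\begin{equation}\label{eq:rank1}
\Phi^{1(23)}=F_{\al_i}\Phi^{(12)3}.
\end{equation}

In general, $H_i\tensor H_v$ has a distinguished coupling, which we call \emph{absorbing} the letter $i$ into $v$. If $s_iv>v$, it is the identification with $H_{s_iv}$. If $s_iv<v$, we write $H_v=H_i\tensor H_{s_iv}$ and contract, which maps onto $M_{\al_i}\tensor H_v$. Absorbing a letter $j$ from the right is defined in the same way. It maps $H_v\tensor H_j$ onto $H_{vs_j}$ or onto $M_{v\al_j}\tensor H_v$.

\begin{prop}\label{prop:6j}
Let $\Phi$ be the coupling of $H_i\tensor H_v\tensor H_j$ that absorbs first $i$ and then $j$, and let $\Phi'$ absorb them in the other order.
\begin{enumerate}[(i)]
\item If $s_iv>v$ or $vs_j>v$, then $\Phi'=\Phi$.
\item If $s_iv<v$, $vs_j<v$ and $s_iv\ne vs_j$, then $\Phi'=\si\Phi$.
\item If $s_iv=vs_j<v$, then $\Phi'=F_{\al_i}\Phi$.
\end{enumerate}
\end{prop}
\begin{proof}
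We use a standard consequence of the exchange condition: if $\ell(s_iv)=\ell(vs_j)$ and $\ell(s_ivs_j)=\ell(v)$, then $s_iv=vs_j$.

(i) If $\ell(s_ivs_j)=\ell(v)+2$, both maps are the identification with $H_{s_ivs_j}$. If $s_iv<v<vs_j$, both are the contraction of the first two factors of $H_i\tensor H_i\tensor H_{s_iv}\tensor H_j$. If $vs_j<v<s_iv$, both contract the last two factors of $H_i\tensor H_{vs_j}\tensor H_j\tensor H_j$.

The remaining case is $w=s_iv=vs_j>v$. Then $v\al_j=\al_i=-w\al_j$, so $q_i=q_j$, and both couplings map onto $M_{\al_i}\tensor H_w$. Thus $X=\Phi'\Phi^{-1}$ is a degree preserving self-intertwiner of this space. Since $\langle w\rho,\al_i^\vee\rangle=-1$, the element $c_w$ acts on it as $S\tensor c_w$, where $Sf_{\al_i,a}=f_{\al_i,a+1}$. By (S2) the fixed space of $c_w^*c_w$ is $M_{\al_i}\tensor\Om$, so $X$ preserves this subspace. There $X$ is diagonal, since it preserves degrees, and it commutes with $S$. Hence it is a scalar there. This subspace is cyclic by (S1), so $X$ is a scalar. Finally, $f_{\al_i,0}\tensor\Om$ has the same nonzero coefficient $C_{0,0,0}$ in $\Phi\Om$ and in $\Phi'\Om$. Therefore $X=1$.

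(ii) Here $\ell(s_ivs_j)=\ell(v)-2$, so $H_v=H_i\tensor H_{s_ivs_j}\tensor H_j$. The two contractions act on disjoint blocks, and Lemma \ref{lem:interchange} applies.

(iii) Put $v'=s_iv$, so that $v=s_iv'=v's_j$, and write the space as $H_i\tensor H_i\tensor H_{v'}\tensor H_j$. By (i) for $v'$, absorbing $j$ into $v$ is the same as identifying $H_{v'}\tensor H_j$ with $H_i\tensor H_{v'}$ and then contracting the second and third factors. This identification commutes with the contraction of the first two factors. After making it, $\Phi$ and $\Phi'$ become $\Phi^{(12)3}$ and $\Phi^{1(23)}$ on $H_i^{\tensor3}\tensor H_{v'}$. Now use \eqref{eq:rank1}.
\end{proof}

\subsection{Identities with permuted factors}
In this subsection $K=\SU(2)$, and we drop the root from the notation. Put $R^{x,n_1,n_2,n_3}_{p,p'}=B_{x-n_1+n_2-n_3}(p+p'-n_1-n_3)$. Besides the Biedenharn-Elliott identity, \cite[Thm.~3.6]{G} asserts that
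\begin{gather}
R^{x,n_1,n_2,n_3}_{p_1,p_2}=\sum_pR^{x,n_1,n_3,n_2}_{p_1,p}R^{x,n_3,n_1,n_2}_{p,p_2},\label{eq:false1}\\
\sum_rR^{x,p_1,n_3,n_4}_{p_2,r}R^{r,n_2,n_1,n_3}_{p_3,p_1}R^{x,p_3,n_2,n_4}_{p_4,r}=\sum_rR^{x,n_1,n_2,p_2}_{r,p_1}R^{r,n_2,n_4,n_3}_{p_2,p_4}R^{x,n_1,n_3,p_4}_{r,p_3}.\label{eq:false2}
\end{gather}
Both fail. For $n_1=n_3$ the right side of \eqref{eq:false1} is $\de_{p_1,p_2}$ by unitarity, while the left side depends only on $p_1+p_2$. For \eqref{eq:false2} let $q\to0$. By \eqref{eq:estimate}, $R^{x,n_1,n_2,n_3}_{p,p'}$ tends to $1$ if $p+p'=\min(n_1+n_3,x+n_2)$ and to $0$ otherwise, and the limit may be taken termwise. Choose $x=n_1=\dots=n_4=1$ and $(p_1,p_2,p_3,p_4)=(2,1,0,0)$. The left side tends to $1$, from the term $r=1$. The right side tends to $0$, since its first factor requires $r=0$ and its last factor requires $r=1$.

Classically such identities come from a braiding. To see what is left of this, let $U$ be the unitary $e_{x,p}\mapsto e_{x,p-1}$ of $H\tensor H$. It corresponds to $S\tensor1$ on $M\tensor H$, so it is an intertwiner. For an operator $X$ on $H\tensor H$ write $X_1=X\tensor1$ and $X_2=1\tensor X$ on $H^{\tensor3}$.

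\begin{prop}\label{prop:YB}\leavevmode
\begin{enumerate}[(i)]
\item For $m,n\in\Z$ the Yang-Baxter equation $U_1^mU_2^{m+n}U_1^n=U_2^nU_1^{m+n}U_2^m$ holds.
\item An invertible self-intertwiner $X$ of $H\tensor H$ with $X_1X_2X_1=X_2X_1X_2$ is a scalar.
\end{enumerate}
\end{prop}
\begin{proof}
Transport all operators by $\Phi^{(12)3}$. By \eqref{eq:conj} and \eqref{eq:rank1}, $U_1$ and $U_2$ act only on $M\tensor M$, as $U_1=S\tensor1$ and $U_2=F^{-1}(S^{-1}\tensor1)F$. Both commute with $S\tensor S$. On $f_a\tensor f_b$ they change $b-a$ by $-1$ and $+1$, respectively. So $U_1^mU_2^m$ and $U_2^nU_1^n$ are convolution operators on each line $b-a=\text{const}$. They therefore commute, which is (i).

A self-intertwiner $X$ of $M\tensor H$ preserves the fixed space $M\tensor e_0$ of $t_{-+}^*t_{-+}$, commutes with $S$ on it, and is determined by this restriction. Hence $X=h(U)$ for a bounded function $h$ on the circle. Put $V_N=(1\tensor S^N)U_2(1\tensor S^{-N})$. By (F2), $V_N\to1\tensor S$ strongly as $N\to\infty$. So $h(V_N)\to h(1\tensor S)$ strongly if $h$ is a Laurent polynomial. For a basis vector $\xi$ the vectors $V_N^k\xi$ are orthonormal, so $\|h(V_N)\xi\|=\|h\|_{L^2}$, and the convergence extends to all bounded $h$. As $U_1$ commutes with $1\tensor S$, the relation in (ii) gives in the limit $h(\zeta_1)^2h(\zeta_2)=h(\zeta_1)h(\zeta_2)^2$ almost everywhere. Since $h$ is invertible, it is constant.
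\end{proof}

A braiding would give an $X$ as in (ii), and naturality would give $X_1X_2U_1=U_2X_1X_2$. Since $U_1\ne U_2$, no braiding exists. The same conclusion holds for $H_i$ and any $K$.

\section{$3nj$-symbols and multivariate $q$-Bessel functions}\label{sec:3nj}

\subsection{Multivariate $q$-Bessel functions}
Let $v\in W$, and let $\bi=(i_1,\dots,i_k)$ and $\bj=(j_1,\dots,j_l)$ be arbitrary words. At the points of a rectangular grid we place the elements
\[
v_{a,b}=s_{i_a}*\cdots*s_{i_1}*v*s_{j_1}*\cdots*s_{j_b},\qquad 0\le a\le k,\quad 0\le b\le l.
\]
An edge is \emph{active} if its two ends carry the same element. A \emph{state} assigns an integer to each active edge and $0$ to the other edges. We write $x_{a,b}$ for the label of the edge from $(a-1,b)$ to $(a,b)$, and $y_{a,b}$ for that of the edge from $(a,b-1)$ to $(a,b)$.

For the square with upper right corner $(a,b)$ abbreviate $w=v_{a-1,b-1}$, $i=i_a$, $j=j_b$ and $(x,y,x',y')=(x_{a,b-1},y_{a,b},x_{a,b},y_{a-1,b})$. Its weight is
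\begin{equation}\label{eq:weight}
\omega_{a,b}=\begin{cases}
\de_{x+y,\,x'+y'},& s_iw>w\text{ or }ws_j>w,\\
\de_{x',x}\,\de_{y',\,y+\langle\al_i,w\al_j^\vee\rangle x},& s_iw<w,\ ws_j<w,\ s_iw\ne ws_j,\\
\de_{y',\,y-x-x'}\,B_{y-x}(y-x';q_i),& s_iw=ws_j<w.
\end{cases}
\end{equation}
In the last case we call the square \emph{resonant}. The multivariate $q$-Bessel function is
\begin{equation}\label{eq:multiJ}
\mathcal J^v_{\bi,\bj}(\mathbf x,\mathbf y;\mathbf x',\mathbf y')=\sum_{\text{states}}\ \prod_{a=1}^k\prod_{b=1}^l\omega_{a,b},
\end{equation}
where the sum is over the states with boundary labels $\mathbf x=(x_{a,0})_a$, $\mathbf y=(y_{k,b})_b$, $\mathbf x'=(x_{a,l})_a$ and $\mathbf y'=(y_{0,b})_b$. Each term has one $q$-Bessel factor per resonant square.

A monotone path from $(0,0)$ to $(k,l)$ defines a coupling of $H_{\hat\bi}\tensor H_v\tensor H_\bj$: its steps give the order in which the letters are absorbed into the middle factor. The contractions correspond to the active edges of the path. With $p_a=s_{i_k}\cdots s_{i_{a+1}}$, we let the labels $x_{a,b}$ and $y_{a,b}$ of active edges stand for the basis vectors
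\begin{equation}\label{eq:labels}
f_{p_a\al_{i_a},\,x_{a,b}}\qquad\text{and}\qquad f_{-p_av_{a,b}\al_{j_b},\,y_{a,b}}.
\end{equation}
Let $\Phi$ belong to the path through $(k,0)$ and $\Phi'$ to the path through $(0,l)$. If $\hat\bi$ and $\bj$ are reduced words for $u$ and $u'$, these are couplings of $(H_u\tensor H_v)\tensor H_{u'}$ and $H_u\tensor(H_v\tensor H_{u'})$.

\begin{thm}\label{thm:grid}\leavevmode
\begin{enumerate}[(i)]
\item The sum \eqref{eq:multiJ} converges absolutely, and $\Phi'=Z\Phi$, where $Z$ is the operator on the factors $M$ with matrix $\mathcal J^v_{\bi,\bj}$. It is a product of operators $\si$ and of one $q$-Hankel transform per resonant square.
\item The functions satisfy the orthogonality relations
\[
\sum_{\mathbf x,\mathbf y}\mathcal J^v_{\bi,\bj}(\mathbf x,\mathbf y;\mathbf x',\mathbf y')\,\mathcal J^v_{\bi,\bj}(\mathbf x,\mathbf y;\mathbf x'',\mathbf y'')=\de_{\mathbf x',\mathbf x''}\de_{\mathbf y',\mathbf y''}.
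\]
\item $Z$ is monomial, i.e., it maps basis vectors to multiples of basis vectors, if and only if no square is resonant.
\end{enumerate}
\end{thm}
\begin{proof}
Deform the first path into the second, one square at a time. By Proposition \ref{prop:6j} and (F3), passing a square multiplies the coupling by $1$, $\si$ or $F_{p_a\al_i}$, in the three cases of \eqref{eq:weight}. We compute these operators in the bases \eqref{eq:labels}, using $p_{a-1}=p_as_i$.

In the first case either no edge is active, or the active labels are $x,x'$, or they are $y,y'$, or $s_iw=ws_j>w$ and they are $y,x'$. Each time the two roots in \eqref{eq:labels} agree, so the identity has matrix $\de_{x+y,x'+y'}$. In the second case the weight is \eqref{eq:sigma} with $\be=p_a\al_i$ and $\ga=-p_aw\al_j$. In the third case $w\al_j=-\al_i$. So $x,y,x'$ refer to the root $p_a\al_i$, and $y'$ to its negative. The term with index $h$ in \eqref{eq:F} then has $x'=y-h$ and $y'=h-x$, which is the third weight. Multiplying the matrices gives (i), with absolute convergence by (F1). Since $Z$ is real and unitary, (ii) follows.

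If no square is resonant, $Z$ is a product of relabelings. For the converse we use induction on $l$. Write $Z=Z_lZ'$, where $Z_l$ passes the squares $(k,l),\dots,(1,l)$ of the last row. The operator $Z'$ belongs to the smaller grid and does not involve $y_{k,l}$. Suppose that $Z$ is monomial. If the last row has no resonant square, then $Z'$ is monomial, and the induction hypothesis applies.

Suppose instead that this row has a resonant square. In any square, if $y'$ is active then so is $y$. So all $y$-edges from $y_{k,l}$ to a resonant square of the row are active. Let $\Pi$ be the relabeling obtained from $Z_l$ by replacing each $F_\be$ by $\si$. Under $\Pi$ the labels of these edges differ from $y_{k,l}$ by amounts that depend only on the $x$-labels. By (F2), $(Z_l-\Pi)(\xi\tensor f_{y_{k,l}})\to0$ as $y_{k,l}\to-\infty$, first for basis vectors $\xi$ and then for all $\xi$. Take for $\xi$ the image of a basis vector under $Z'$. As $Z$ is monomial, the largest coefficient of the unit vector $\xi$ has modulus $1$. Hence $Z'$ is monomial, and so is $Z_l$. But the first resonant square in $Z_l$ produces at least two values of $x'$, since \eqref{eq:gf} is not a monomial in $\zeta$. The remaining squares act unitarily and do not touch this label. This is a contradiction.
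\end{proof}

\subsection{$3nj$-symbols}
We now compare arbitrary couplings. Give a contraction cost $1$, and a braid move of length $m$ cost $\binom{m-1}2$. For $m=2,3,4,6$ this is $0,1,3,10$. Let $c(\Phi)$ be the total cost of the moves in $\Phi$.

\begin{thm}\label{thm:main}
Let $K$ be a simply connected compact semisimple Lie group, $\bi$ any word, and $\Phi,\Phi'$ any two couplings of $\bi$. Then
\[
\Phi'=(Y\tensor1_{H_w})\,\Phi,
\]
where $Y$ is a finite product of relabelings $\si^{\pm1}$ and of at most $c(\Phi)+c(\Phi')$ $q$-Hankel transforms $F_\be^{\pm1}$, each acting on two adjacent factors $M$.
\end{thm}
\begin{proof}
Let $\La_\bi$ be the coupling that absorbs the letters of $\bi$ one by one, from left to right. For a reduced word it is the identification with $H_w$. It suffices to show, for each move $\phi$ from $\bi$ to $\bi'$, that $\La_{\bi'}\phi$ and $\La_\bi$ differ by relabelings and at most $c(\phi)$ transforms. Indeed, applying this to the moves of $\Phi$, starting with the last, connects $\Phi$ to $\La_\bi$. The same can be done for $\Phi'$.

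Let $\phi$ replace the block $\bb$ by $\bb'$. The letters after the block are absorbed last and in the same way by both couplings, so we may omit them. By Lemma \ref{lem:interchange} we may, up to relabelings, apply $\phi$ after the letters before the block have been coupled to some $H_u$. So we have to compare two couplings of $H_u\tensor H_\bb$. One absorbs the letters of $\bb$ into $u$. The other applies $\phi$ and then absorbs the letters of $\bb'$.

Let $W'$ be the subgroup generated by the letters of $\bb$. Write $u=u_1u_2$, with $u_2\in W'$ and $u_1$ of minimal length in $uW'$. Then $\ell(u_1t)=\ell(u_1)+\ell(t)$ for all $t\in W'$, so all absorptions take place to the right of $H_{u_1}$. By (F3) we may assume that $u\in W'$.

Let $\bb=(i,i)$. If $u=1$ the two couplings are equal, and if $u=s_i$ they are related by \eqref{eq:rank1}.

Let $\phi$ be a braid move of length $m$, and let $w_0'$ be the longest element of $W'$. For $u=1$ the couplings are equal. Otherwise choose a reduced word $(i_k,\dots,i_1)$ for $u$, so that $1\le k\le m$. Apply Theorem \ref{thm:grid} to $(i_1,\dots,i_k)$ and $v=1$, once with $\bj=\bb$ and once with $\bj=\bb'$. The paths through $(k,0)$ give the two couplings to be compared. The paths through $(0,m)$ give one and the same map, which absorbs $i_1,\dots,i_k$ into $H_\bb=H_{\bb'}=H_{w_0'}$. So the couplings differ by $Z_{\bb'}^{-1}Z_\bb$, and it remains to count resonant squares.

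Consider a square with lower left corner $(a,b)$, where $0\le a,b\le m-1$. It is not resonant if $a=0$ or $b=0$, because the words are reduced. For $a,b\ge1$ we have $s_{i_a}v_{a,b}<v_{a,b}$, so resonance forces $v_{a,b}=w_0'$. Now $v_{a,b}$ is the Demazure product of an alternating word of length $n$. Here $n=a+b$ in the grid with $j_1\ne i_1$, and $n=a+b-1$ in the other grid. So $v_{a,b}=w_0'$ means $n\ge m$, and then $s_{i_{a+1}}w_0'=w_0's_{j_{b+1}}$ means that $n-m$ is odd. Thus $(a,b)$ gives a resonant square in at most one of the two grids, and only if $a+b\ge m+1$. There are $\binom{m-1}2$ such pairs.
\end{proof}

The proof constructs $Y$ from \eqref{eq:sigma}, \eqref{eq:F} and \eqref{eq:multiJ}. In particular the matrix elements of the braid moves are never needed. For a tuple of reflections $\br$ write $f_\br=f_{r_1}\tensor\cdots\tensor f_{r_d}$. The \emph{$3nj$-symbols} are
\[
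R^{\Phi,\Phi'}_{\br,\br'}=\bigl\langle\Phi^{-1}(f_\br\tensor\xi),\,\Phi'^{-1}(f_{\br'}\tensor\xi)\bigr\rangle=\langle Yf_\br,f_{\br'}\rangle,
\]
for any unit vector $\xi\in H_w$. By Remark \ref{rem:characters} this covers all tensor products of irreducible $*$-representations.

\begin{cor}\label{cor:3nj}
Every $3nj$-symbol is an absolutely convergent sum of products of at most $c(\Phi)+c(\Phi')$ functions $B_\nu(k;q_i)$. It vanishes unless $r_1\cdots r_d=r_1'\cdots r_d'$ in $\widetilde W$. For any three couplings of the same word,
\[
\sum_{\br'}R^{\Phi,\Phi'}_{\br,\br'}R^{\Phi',\Phi''}_{\br',\br''}=R^{\Phi,\Phi''}_{\br,\br''}.
\]
\end{cor}
\begin{proof}
The first statement follows from Theorem \ref{thm:main} and (F1). The second holds because $\si$ and $F_\be$ preserve degrees. The third is matrix multiplication.
\end{proof}

For $\Phi''=\Phi$ the last formula is an orthogonality relation, and in general it is an identity of Biedenharn-Elliott type. For $\SU(2)$ and the two extreme trees with $N$ leaves, the proof of Theorem \ref{thm:main} yields $N-2$ transforms. This is the product formula \cite[Thm.~4.4]{G}. The other family in \cite[Lemma 4.6]{G} is \eqref{eq:multiJ} with $k=1$.

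For $\SU(n)$ the function \eqref{eq:multiJ} is a $6j$-symbol in the strict sense, with the same Clebsch-Gordan map at all four nodes. Let $\bj=(1;\,2,1;\,\dots;\,n-1,\dots,1)$, a reduced word for $w_0\in S_n$. Let $C$ be the coupling of $H_{w_0}\tensor H_{w_0}$ that absorbs the letters of the second factor $H_\bj$ into the first.

\begin{cor}\label{cor:SUn}
Couple $(H_{w_0}\tensor H_{w_0})\tensor H_{w_0}$ and $H_{w_0}\tensor(H_{w_0}\tensor H_{w_0})$ using $C$ at each node. Up to relabelings $\si^{\pm1}$, the resulting $6j$-symbol is $\mathcal J^{w_0}_{\bj,\bj}$. Each of its terms has $\binom{n+1}3$ $q$-Bessel factors.
\end{cor}
\begin{proof}
Let $C'$ absorb the letters of the first factor $H_{\hat\bj}$ into the second. By Theorem \ref{thm:grid}, $\mathcal J^{w_0}_{\bj,\bj}$ is the $6j$-symbol with $C'$ at the nodes $12$ and $1(23)$, and $C$ at the other two. A square with letters $i,j$ is resonant if and only if $i+j=n$. The letter $i$ occurs $n-i$ times, so there are $\sum_ii(n-i)=\binom{n+1}3$ such squares. It remains to show that $C$ and $C'$ differ by relabelings. For this we check that the grid of $\mathcal J^1_{\bj,\bj}$ has no resonant square.

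Take a square with lower left element $w=v_{a,b}$, whose letters $i$ and $j$ lie in the blocks $(r,\dots,1)$ and $(t,\dots,1)$ of $\bj$. Then $v_{0,b}=w^{(t)}s_t\cdots s_{j+1}$, where $w^{(t)}$ is the longest element of $S_t$. If $r<t$ or $i=r=t$, then $v_{a,0}\in S_t$. So $w=v_{0,b}$ and $ws_j>w$. The cases $t<r$ and $j=r=t$ are symmetric.

Now let $r=t$ and $i,j<r$. Write $[c]$ for the permutation in $S_{r+1}$ with value $c$ at position $j+1$ and the other values in decreasing order. Then $v_{0,b}=[r+1]$ and $w^{(r+1)}=[r+1-j]$. If $c>r+1-j$, the value $c-1$ has position at most $j$ in $[c]$. Hence $s_{c-1}*[c]=[c-1]$ and $[c]s_j>[c]$. It follows that
\[
w=s_{i+1}*\cdots*s_r*[r+1]=[\max(i+1,r+1-j)].
\]
If $i+j>r$, then $ws_j>w$. If $i+j\le r$, then $w=w^{(r+1)}$ and $s_iw=ws_{r+1-i}\ne ws_j$.
\end{proof}

\subsection{A hexagon identity in two bases}
If $K$ has roots of two lengths, $q$-Bessel functions in different bases occur in the same $3nj$-symbol. We work out the first case.

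\begin{thm}\label{thm:hexagon}
Let $y,z\in\Z^4$ satisfy
\[
y_1+y_2+y_3=z_2+z_3+z_4,\qquad y_2+2y_3+y_4=z_1+2z_2+z_3.
\]
Then
\begin{multline*}
\sum_{k\in\Z}B_{y_3-y_1}(k;q^2)\,B_{z_4-z_2}(k+z_4-y_3;q^2)\,B_{y_4-y_2+2(y_3-y_1-k)}(z_1-y_2-2k;q)\\
=\sum_{k\in\Z}B_{z_3-z_1}(k;q)\,B_{y_4-y_2}(k+y_4-z_3;q)\,B_{z_4-z_2+z_3-z_1-k}(y_1-z_2-k;q^2).
\end{multline*}
\end{thm}
\begin{proof}
Let $K=\mathrm{Sp}(2)$ and $I=\{i,j\}$. Put $m=-\langle\al_j,\al_i^\vee\rangle$ and $n=-\langle\al_i,\al_j^\vee\rangle$, so that $mn=2$. Note that $w_0=-1$. Couple $H_{w_0}\tensor H_{w_0}$ by absorbing the second factor into the first, using either the word $(j,i,j,i)$, with labels $y$, or the word $(i,j,i,j)$, with labels $z$. Let $R(y,z)$ be the $3nj$-symbol between these couplings. As in the proof of Theorem \ref{thm:main}, we compute it from two grids with $v=1$ and $\bi=(i,j,i,j)$.

For $\bj=(j,i,j,i)$ the resonant squares are $(4,3)$ and $(3,4)$. By \eqref{eq:weight}, the states with nonzero weight have the following rows $(x_{1,b},\dots,x_{4,b})$, for some $k,g\in\Z$:
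\[
\begin{array}{c|cccc}
b=1&0&0&0&y_1\\
b=2&0&0&y_2+my_1&y_1\\
b=3&0&y_1+ny_2+k&y_2+my_1&y_3-k\\
b=4&y_2+mk+g&y_1+ny_2+k&y_4+m(y_3-k)-g&y_3-k
\end{array}
\]
The weight is $B_{y_3-y_1}(k;q_j)\,B_{y_4-y_2+m(y_3-y_1-k)}(g;q_i)$. For $\bj=(i,j,i,j)$ only the square $(4,4)$ is resonant. The states are
\[
\begin{array}{c|cccc}
b=1&z_1&0&0&0\\
b=2&z_1&0&0&z_2\\
b=3&z_1&0&z_3+mz_2&z_2\\
b=4&z_1&z_2+nz_3+h&z_3+mz_2&z_4-h
\end{array}
\]
with $h\in\Z$ and weight $B_{z_4-z_2}(h;q_j)$.

By Corollary \ref{cor:3nj}, $R(y,z)$ is the sum of the products of these weights over the pairs of states with equal last rows. The last rows are equal if and only if $g=z_1-y_2-mk$, $h=k+z_4-y_3$, and
\[
y_1+ny_2+y_3=z_2+nz_3+z_4,\qquad y_2+my_3+y_4=z_1+mz_2+z_3.
\]
Take $\al_i$ short, so that $(m,n,q_i,q_j)=(2,1,q,q^2)$. Then $R(y,z)$ is the left side of the identity. The two couplings do not depend on the reduced word of the first factor, so we may also compute $R(y,z)$ with $\bi=(j,i,j,i)$. This interchanges $y$ with $z$, $m$ with $n$, and $q_i$ with $q_j$. It exchanges the two constraints and gives the right side.
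\end{proof}

For $y=z=0$, use $B_{-k}(-k;q)=J_0(q^{2k};q^2)$ and replace $q^2$ by $q$. This gives \eqref{eq:example}, where both sides equal $1-q-3q^2+O(q^5)$.

\begin{remark}
For the group of type $G_2$ the same comparison equates two products of ten $q$-Hankel transforms and relabelings, with $q_\be\in\{q,q^3\}$. We have not determined the least number of transforms needed in Theorem \ref{thm:main}. Nor do we know whether the functions \eqref{eq:multiJ} are limits of orthogonal polynomials, as the multivariate $q$-Bessel functions of \cite{G} are.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CGGLSS} R.~Casals, E.~Gorsky, M.~Gorsky, I.~Le, L.~Shen, J.~Simental, \textit{Cluster structures on braid varieties}, J.~Amer.~Math.~Soc.~\textbf{38} (2025).

\bibitem{CGGS} R.~Casals, E.~Gorsky, M.~Gorsky, J.~Simental, \textit{Algebraic weaves and braid varieties}, Amer.~J.~Math.~\textbf{146} (2024).

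\bibitem{Ce} D.~Celoria, \textit{A note on the tetrahedral index and the Hahn-Exton $q$-Bessel function}, arXiv:2510.26079.

\bibitem{DSSV} K.~De Commer, G.~Schrader, A.~Shapiro, C.~Voigt, \textit{Quantum $SL^+(N,\mathbb R)$ as a locally compact quantum group}, arXiv:2512.21579.

\bibitem{FG06} V.V.~Fock, A.B.~Goncharov, \textit{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ.~Math.~Inst.~Hautes \'Etudes Sci.~\textbf{103} (2006), 1--211.

\bibitem{FG09} V.V.~Fock, A.B.~Goncharov, \textit{Cluster ensembles, quantization and the dilogarithm}, Ann.~Sci.~\'Ec.~Norm.~Sup\'er.~\textbf{42} (2009), 865--930.

\bibitem{GR} G.~Gasper, M.~Rahman, \textit{Basic Hypergeometric Series}, 2nd ed., Cambridge University Press, 2004.

\bibitem{G14} W.~Groenevelt, \textit{Coupling coefficients for tensor product representations of quantum $\SU(2)$}, J.~Math.~Phys.~\textbf{55} (2014); arXiv:1405.5782.

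\bibitem{G} W.~Groenevelt, \textit{$3nj$-symbols and identities for $q$-Bessel functions}, Ramanujan J.~\textbf{47} (2018); arXiv:1612.09196.

\bibitem{Ip} I.C.H.~Ip, \textit{Cluster realization of positive representations of split real quantum Borel subalgebra}, arXiv:1712.00013.

\bibitem{KS} T.H.~Koornwinder, R.F.~Swarttouw, \textit{On $q$-analogues of the Fourier and Hankel transforms}, Trans.~Amer.~Math.~Soc.~\textbf{333} (1992), 445--461; corrected version arXiv:1208.2521.

\bibitem{NT} S.~Neshveyev, L.~Tuset, \textit{Quantized algebras of functions on homogeneous spaces with Poisson stabilizers}, Comm.~Math.~Phys.~\textbf{312} (2012), 223--250; arXiv:1103.4346.

\bibitem{So} Ya.S.~Soibelman, \textit{The algebra of functions on a compact quantum group, and its representations}, Leningrad Math.~J.~\textbf{2} (1991), 161--178.

\end{thebibliography}
\end{document}
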